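\documentclass{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ti}{T_\infty}

\begin{document}

\title{Work Stealing without Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $P$ processors must run a parallel computation of work $T_1$ and span $\Ti$, whose shape is discovered only as it executes. The standard solution is \emph{work stealing}: each processor keeps its own tasks, and one that runs out takes a task from a random victim. Blumofe and Leiserson proved that this takes expected time $T_1/P+O(\Ti)$ and makes $O(P\Ti)$ steal attempts in expectation, so that the entire cost of scheduling is bounded independently of the work. The known deterministic distributed schedulers lose a factor that grows with $P$, even on trees.

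We show that randomness is not needed. We give an explicit deterministic scheduler, for synchronous message-passing processors, that runs every computation in $T_1/P+O(\Ti)$ steps and sends $O(P\Ti)$ messages in the worst case. The time bound counts all bookkeeping, message handling and contention. Fully strict computations use $O(PS_1)$ space, where $S_1$ is the serial space. The scheduler keeps a pool of tasks on an expander graph and refills it only when it is almost empty. The analysis shows that every refill contracts an exponential potential, and that idle processors following rotor-router walks drain the pool at constant amortized cost.
\end{abstract}

\section{Introduction}

A multithreaded program says which of its tasks may run in parallel, and leaves it to a scheduler to decide where they run. If the program performs $T_1$ operations and its longest chain of dependencies has length $\Ti$, then any greedy schedule on $P$ processors has length at most $T_1/P+\Ti$~\cite{Graham,Brent}. This classical bound does not charge for finding the schedule. On an actual machine, ready tasks and idle processors appear in unpredictable places, and bringing them together takes time and communication.

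Randomized work stealing solves this problem at essentially no loss. Each processor works depth-first on a double-ended queue, or \emph{deque}, and an idle processor takes the oldest task of a uniformly random victim. Following the analysis of tree search by Karp and Zhang~\cite{KZ}, Blumofe and Leiserson~\cite{BL} showed that fully strict computations then run in expected time $T_1/P+O(\Ti)$, with $O(P\Ti)$ steal attempts in expectation and space at most $PS_1$. Arora, Blumofe and Plaxton~\cite{ABP} extended the time bound to general computations. The coefficient of $T_1/P$ is one: however much work there is, the processors spend only $O(P\Ti)$ steps on anything else. Runtime systems such as Cilk are designed around this property~\cite{Cilk}.

Randomness has two roles in these results. It keeps the idle processors from piling up at one victim, and it ensures that they find the task that is holding up the computation. Both can be achieved deterministically by global coordination, but each such coordination takes $\Theta(\log P)$ steps. Even for trees, the best deterministic bounds in the literature are, to our knowledge, $O(T_1/P+\Ti\log P)$ with message passing~\cite{PPSV} and $O((T_1/P+\Ti)(\log\log\log P)^2)$ on a concurrent-write PRAM~\cite{HPP}. This leaves open whether the guarantees of work stealing can be obtained without random bits.

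\paragraph{Contribution.}
We show that they can. We describe a deterministic scheduler that executes every computation in
\[
T_1/P+O(\Ti)
\]
steps, sends $O(P\Ti)$ messages of $O(1)$ words each, and uses $O(PS_1)$ space on fully strict computations. The scheduler is explicit, has no central component, and does not know $T_1$ or $\Ti$. Its bounds hold in every execution.

As in the message-passing forms of work stealing~\cite{KZ,ACR}, busy processors respond to messages. Each message sent or read costs a step, as does each word operation of the scheduler, and all these steps are included in the time bound. The hidden constants are large, and we have not tried to reduce them.

\paragraph{Technical Overview.}
Fixing the sequence of victims in advance is of little help, since the computation can be built to fit the sequence: whoever is about to visit the critical task can be kept busy with something unimportant. We therefore do not ask idle processors to find the critical task. Instead, we place a \emph{pool} of tasks between the deques and the idle processors. When the pool is almost empty, it performs a \emph{round}, in which it collects the oldest tasks of all deques and advances some of its own. A round costs $O(P)$ steps in total. We need $O(\Ti)$ rounds to suffice, and we need to run them without global coordination.

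The pool consists of $\Theta(P)$ stacks, placed on the vertices of an expander of constant degree. An urgent task may be buried in a stack, so we give each task a weight that is exponential both in its urgency and in its distance from the top. In a round, each stack passes one task to every neighbor of smaller maximum weight, and the task is executed there. If most stacks are empty, expansion implies that most of the weight lies in stacks that are heavier than almost all their neighbors. The sum of the stack weights then contracts by a constant factor, up to an additive term, and this bounds the number of rounds.

No processor can cheaply tell when most stacks are empty. We use a local rule: a vertex enters the next round if its stack is empty, or if $99\%$ of its neighbors have already entered it. On an expander, this rule forces almost all vertices to enter each round with an empty stack. It also lets a small set of lagging vertices catch up on its own. Different parts of the pool may be in different rounds at the same moment. For this reason, a deque stays attached to the vertex that supplied its first task, and follows the rounds of that vertex.

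It now suffices for the idle processors to visit \emph{most} vertices regularly. Each processor follows a rotor-router walk on the expander, which it suspends while busy. The computation decides when each walker moves, and may gather many of them at one vertex. We control this through the Dirichlet energy of the visit counts, which bounds both the total contention and the number of neglected vertices.

\paragraph{Applications.}
For backtrack search and divide-and-conquer on a binary tree with $n$ nodes and height $h\ge1$, we obtain deterministic time $n/P+O(h)$ with $O(Ph)$ messages. For every computation, all but $O(P\Ti)$ tasks run on the processor that enabled them. Since the guarantees are worst-case, they also hold when the computation is generated by an adversary who knows all future decisions of the scheduler.

\section{Related Work}

Karp and Zhang~\cite{KZ} showed that random polling searches a tree in time $O(T_1/P+\Ti)$. Liu, Aiello and Bhatt~\cite{LAB} analyzed it when simultaneous requests to a processor are served one at a time, which is also how contention is treated in~\cite{BL} and here. Later work sharpened the constants for randomized work stealing~\cite{TGT} and extended its analysis to private deques~\cite{ACR}. We use the enabling tree of Arora et al.~\cite{ABP}, their observation on the depths within a deque, and their idea of weighting tasks exponentially in depth.

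\paragraph{Deterministic Schedulers.}
Wu and Kung~\cite{WK} determined the number of task migrations needed to balance a divide-and-conquer computation. Their algorithm refills a global pool with the shallowest tasks whenever it runs empty. Our pool follows the same principle; the difficulty is to implement it in a distributed way at constant amortized cost. The closest results on running time are the two tree search algorithms mentioned above. Herley, Pietracaprina and Pucci~\cite{HPP} work on the common CRCW PRAM. Pietracaprina, Pucci, Silvestri and Vandin~\cite{PPSV} pair idle and busy processors by prefix sums. Their algorithm needs only constant space per processor if tree nodes give access to their parents, and works even if colliding messages are lost. Neither bound has leading coefficient one. Cole and Ramachandran~\cite{CR} give a deterministic work-stealing scheduler, which they analyze for a class of balanced recursive computations.

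\paragraph{Load Balancing and Potential Functions.}
Expanders have long been used for deterministic scheduling~\cite{CV}, and together with exponential potentials for routing~\cite{Upfal} and local load balancing~\cite{Ghosh}. Peres, Talwar and Wieder~\cite{PTW} control a long-running allocation process by an exponential potential that contracts up to an additive term. Alistarh, Kopinsky, Li and Nadiradze~\cite{AKLN} apply this technique to the priorities in a system of distributed queues, to bound how far any queue falls behind. Lemma~\ref{lem:drift} is a deterministic inequality of the same kind.

Our local clocks are Awerbuch's synchronizer~\cite{Awerbuch}, combined with a threshold rule as in bootstrap percolation on expanders~\cite{CFKR}. Rotor-router walks were introduced by Priezzhev et al.~\cite{PDDK} and have been used to balance tokens; see~\cite{BKKMU}. The relation between their visit counts and the Laplacian is standard; see~\cite{LP}.

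\section{Model and Scheduler Definition}
\label{sec:def}

\paragraph{Computations.}
As in~\cite{ABP}, a computation is a finite directed acyclic graph with one source and out-degree at most two. It has $T_1$ nodes, and its longest path has $\Ti$ nodes. A node is \emph{enabled} by the last of its predecessors to be executed, with ties broken arbitrarily, and is \emph{ready} from then until its own execution. Initially only the source is known and ready. Executing a node takes one step and reveals the nodes it enables. As usual, this step includes the synchronization at joins and the corresponding pop and pushes on the processor's own deque.

The source has depth $0$, and a node enabled by $x$ has depth $\depth(x)+1$. The enabling relation is a binary tree in which all depths are below $\Ti$. In particular, $T_1<2^{\Ti}$.

\paragraph{The Machine.}
There are $P$ synchronous processors, each with $O(1)$ mailboxes. A word holds a node or an integer of $O(\log(P+\Ti))$ bits. In one step, a processor can execute a node, perform a word operation, send a message of $O(1)$ words to any mailbox, or remove one message from one of its own mailboxes. Messages arrive in the next step, and an adversary decides their order within a mailbox. A processor notices without charge that it has mail, or that an action it has scheduled is due. We measure time until the last node is executed.

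\paragraph{The Expander.}
Fix $\eps=1/100$, and let $N$ be the smallest square with $N\ge 4P/\eps^2$. We use a $d$-regular multigraph on $N$ vertices, where $d\ge100$ is an absolute constant. Its adjacency matrix $A$ is symmetric, and all eigenvalues of $A/d$ except the top one have absolute value at most $\eps^2$. Such a graph is obtained from the Margulis--Gabber--Galil graph~\cite{GG}, \cite[Section 8]{HLW}, by adding loops and taking a constant power. Neighbors are always counted with multiplicity.

We call the vertices \emph{stations}, and let each processor simulate $O(1)$ of them. A station $v$ has a \emph{clock} $c_v$, a \emph{stack} of ready nodes, an \emph{inbox}, and a \emph{rotor} that runs cyclically through its $d$ neighbors. Set
\[
a=2^{1/d},\qquad B=d\,\lceil\log_2(1000d)\rceil,\qquad r_0=\lfloor\log_{d+1}(\eps N)\rfloor .
\]
Station $v$ is in \emph{round} $\lfloor c_v/3\rfloor$. A node $x$ that is pushed on a stack in round $r$ receives the \emph{stamp}
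\[
s(x)=\min\{B\cdot\depth(x),\,r\}.
\]
The \emph{label} of a stack holding $x_1,\dots,x_k$, from top to bottom, is $\max_j\,(j-s(x_j))$. An empty stack has label $-\infty$.

\paragraph{Guests and Thieves.}
Besides simulating its stations, each processor is either a \emph{thief} or the \emph{guest} of some station. A station has at most one guest. A guest owns a deque. In every step not needed for the protocol below, it executes the bottom node of the deque, if there is one, and pushes the enabled nodes on the bottom. Each processor also has a \emph{target} station, which it remembers while it is a guest.

Initially all clocks are $0$, and all processors are thieves with distinct targets. One stack holds the source, with stamp $0$, and all other stacks are empty.

\paragraph{The Protocol.}
Time is divided into \emph{phases} of a constant number of steps. A station is \emph{eligible} in a phase if, at the start of the phase, none of its neighbors has a smaller clock. Each phase has three stages.
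\begin{enumerate}
\item Every guest with an empty deque informs its station and becomes a thief.
\item Every thief without a pending request sends one to its target. Every station with pending requests \emph{serves} one of them: it advances its rotor and returns the neighbor indicated, which becomes the new target of the thief. If the station has no guest, a nonempty stack, and a clock divisible by $3$, it also pops its top node and hands it over. The thief then becomes its guest, with this node in its deque. We call this a \emph{steal}.
\item Every eligible station $v$ acts as follows, where $r=\lfloor c_v/3\rfloor$.
\begin{itemize}
\item \emph{Announce} ($c_v=3r$). If $r\le r_0$, or its stack is empty, or at least $(1-\eps)d$ of its neighbors announced round $r$ in earlier phases, then $v$ sends its label to all neighbors. Otherwise $v$ \emph{waits}.
\item \emph{Send} ($c_v=3r+1$). For each neighbor that announced a strictly smaller label than $v$ in round $r$, station $v$ pops a node, if any remains, and sends it to that neighbor's inbox.
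\item \emph{Refill} ($c_v=3r+2$). If $v$ has a guest, it takes the top two nodes of the guest's deque, or all of them if there are fewer. It executes these nodes and all nodes in its inbox, and pushes the nodes they enable on its stack.
\end{itemize}
Unless it waits, $v$ then increments its clock and informs its neighbors. We call this action a \emph{tick}.
\end{enumerate}

The clocks of neighbors never differ by more than one. Hence a station has all labels of round $r$ when it sends, and its inbox holds exactly the nodes sent to it in round $r$ when it refills. There is no steal at a station between its announcement and its refill in the same round. A refill pushes at most $2d+4$ nodes.

Labels are maintained in constant time: pushing $x$ changes the label from $\ell$ to $\max\{\ell+1,\,1-s(x)\}$, and the old label is stored with $x$. Each station has a separate mailbox for requests. Apart from requests, a processor receives $O(1)$ messages per phase. The three stages therefore fit in a fixed timetable of constant length. A station re-examines its rules only when its state changes or it has mail, so waiting costs its processor nothing.

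\section{Analysis of the Scheduler}

This section proves our main result. Fully strict computations and their serial space $S_1$ are defined in Appendix~\ref{app:strict}.

\begin{theorem}[see Corollaries~\ref{cor:time} and~\ref{cor:space}]
\label{thm:main}
For every $P\ge1$ and every computation, the scheduler finishes within $T_1/P+O(\Ti)$ steps and sends $O(P\Ti)$ messages. If the computation is fully strict, it uses $O(PS_1)$ space.
\end{theorem}

\paragraph{Proof Strategy.}
We first show that the clocks reach only $O(\Ti)$, whatever the thieves do (Section~\ref{sec:rounds}). This bounds the number of ticks and steals. We then bound the time spent by thieves in terms of the progress of the clocks (Section~\ref{sec:thieves}). The guarantees on time and space follow in Sections~\ref{sec:time} and~\ref{sec:space}.

We will use the following standard properties of the expander, which are derived in Appendix~\ref{app:expander}. Norms are Euclidean, and $e(S)=\one_S^{\top}A\one_S$.

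\begin{fact}
\label{fact:exp}
Let $S$ be a set of stations.
\begin{enumerate}
\item[(a)] $\|(A/d)\one_S-(|S|/N)\one\|^2\le\eps^4|S|$.
\item[(b)] If $f$ vanishes outside $S$, then $f^{\top}(A/d)f\le(|S|/N+\eps^2)\|f\|^2$. In particular, $e(S)\le d|S|(|S|/N+\eps^2)$.
\item[(c)] If $|S|\le N/2$, then $S$ and its neighbors together number at least $4|S|/3$. The diameter is $O(\log N)$.
\end{enumerate}
\end{fact}

\subsection{Analysis of the Pool}
\label{sec:rounds}

\paragraph{Notation.}
Call round $r$ \emph{complete} if every station announces it at some point of the execution. We observe each station $v$ at the moment when \emph{it} announces round $r$. Let $\ell$ be its label at that moment, and let $z$ be the least depth in its guest's deque. Define
\[
F_v(r)=a^{\ell},\qquad H_v(r)=a^{-Bz},
\]
where $F_v(r)=0$ for an empty stack, and $H_v(r)=0$ if there is no guest or the deque is empty. For a complete round $r$, the potential is
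\[
\Gamma(r)=\sum_v F_v(r)+\frac1{10}\sum_v H_v(r).
\]
Since $s(x)\le B\cdot\depth(x)$, every node $x$ in a stack of label $\ell$ satisfies
\begin{equation}
\label{eq:node}
a^{-B\cdot\depth(x)}\le a^{\ell}.
\end{equation}
Let $n=\min\{3dN,\,T_1\}$. At most $n$ nodes are pushed on stacks in any one round. Our parameters satisfy $a<1.01$, $a^4<1.03$ and $a^{-B}\le1/(1000d)$.

\paragraph{Structure of a Round.}
The rule for announcements has the following effect.

\begin{lemma}
\label{lem:sparse}
In a complete round $r$, at most $3\eps N$ stations have $F_v(r)>0$.
\end{lemma}
\begin{proof}
Work passes from a station and its guest to another station only through a send. So $F_v(r)>0$ only if $v$ is within distance $r$ of the station that held the source. For $r\le r_0$ there are at most $(d+1)^r\le\eps N$ such stations.

For $r>r_0$, order the stations by the phase in which they announce round $r$, breaking ties arbitrarily. Let $S$ consist of the first $\lfloor(1-2\eps)N\rfloor$. If $v\in S$ announces with a nonempty stack, then at least $(1-\eps)d$ of its neighbors announced earlier, and so belong to $S$. The vector in Fact~\ref{fact:exp}(a) is then at least $\eps$ at $v$. Hence there are at most $\eps^2N$ such stations. Adding the stations outside $S$ gives at most $\eps^2N+2\eps N+1\le3\eps N$.
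\end{proof}

The next lemma is the structural property of deques from~\cite{ABP}.

\begin{lemma}
\label{lem:deque}
The least depth in a guest's deque never decreases. Removing the top two nodes either empties the deque or increases its least depth.
\end{lemma}
\begin{proof}
From top to bottom, the depths always have the form $z_1<\dots<z_{k-1}\le z_k$. This holds for a single node. It is preserved by removing the top node, and by replacing the bottom node with at most two nodes of depth $z_k+1$. Both claims follow.
\end{proof}

\paragraph{The Change in Potential.}
We can now show that every round makes progress.

\begin{lemma}
\label{lem:drift}
If round $r+1$ is complete, then $\Gamma(r+1)\le\frac34\Gamma(r)+6n\,a^{-r}$.
\end{lemma}
\begin{proof}
Write $F_v=F_v(r)$ and $H_v=H_v(r)$, and let $F$ and $H$ be their sums over $v$. Let $F'_v=a^{\ell'}$, where $\ell'$ is the label of $v$ just after its refill in round $r$. Then $F'_v$ is the largest value of $a^{j-s(x_j)}$ in that stack. We treat separately the \emph{old} nodes, which were in this stack at the announcement, and the \emph{new} nodes, which were pushed by the refill.

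\emph{Old nodes.} Let $b_v$ be the number of neighbors $w$ of $v$ with $F_w\ge F_v$. If any old node remains at $v$, then $v$ has sent exactly $d-b_v$ nodes. It has received at most $b_v$ nodes from its neighbors and at most two from its guest, so it has pushed at most $2b_v+4$. The position of each remaining old node has thus increased by at most $3b_v-d+4$. The old nodes therefore contribute at most
\[
F_v\,a^{3b_v-d+4}=\frac{a^4}{2}\,F_v\,8^{b_v/d}\le\frac{a^4}{2}\,F_v\Big(1+\frac{7b_v}{d}\Big)
\]
to $F'_v$, by convexity of $8^t$ on $[0,1]$. For $t>0$ let $S_t=\{v:F_v>t\}$. By Lemma~\ref{lem:sparse}, $|S_t|\le3\eps N$, so Fact~\ref{fact:exp}(b) gives
\[
\sum_v b_vF_v\le\sum_{v,w}A_{vw}\min\{F_v,F_w\}=\int_0^\infty e(S_t)\,dt\le4\eps d\int_0^\infty|S_t|\,dt=4\eps dF.
\]
Summed over all stations, the contribution of the old nodes is at most $(a^4/2)(1+28\eps)F\le0.66F$.

\emph{New nodes.} A new node $y$ has position at most $2d+4$, and $a^{2d+4}<5$. It contributes at most
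\[
5a^{-s(y)}\le5a^{-B\cdot\depth(y)}+5a^{-r}.
\]
If the node that enabled $y$ was sent by $w$, then $a^{-B\cdot\depth(y)}\le a^{-B}F_w$ by~\eqref{eq:node}. This applies to at most $2d$ new nodes for each $w$. If it came from the guest of $v$, then $a^{-B\cdot\depth(y)}\le a^{-B}H_v$ by Lemma~\ref{lem:deque}, because this guest was already present at the announcement. This applies to at most four new nodes for each $v$. Altogether,
\begin{equation}
\label{eq:Fprime}
\sum_vF'_v\le0.66F+10d\,a^{-B}F+20a^{-B}H+5na^{-r}\le0.67F+0.0002H+5na^{-r}.
\end{equation}

\emph{The next announcement.} Until $v$ announces round $r+1$, its stack can only lose nodes from the top. Hence $F_v(r+1)\le F'_v$. Suppose that $v$ has a guest at that announcement. If the guest arrived after the refill, then $H_v(r+1)\le F'_v$, by~\eqref{eq:node} and Lemma~\ref{lem:deque}. Otherwise it arrived before $v$ announced round $r$, and the refill removed its top two nodes or emptied its deque. In this case $H_v(r+1)\le a^{-B}H_v$. So in all cases $H_v(r+1)\le F'_v+a^{-B}H_v$, and~\eqref{eq:Fprime} yields
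\[
\Gamma(r+1)\le1.1\sum_vF'_v+0.1a^{-B}H\le0.737F+0.001H+5.5na^{-r}\le\tfrac34\Gamma(r)+6na^{-r}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:gamma}
Every complete round $r$ satisfies $\Gamma(r)\le30n\,a^{-r}$.
\end{lemma}
\begin{proof}
We have $\Gamma(0)\le a+1/10$. The induction step follows from Lemma~\ref{lem:drift}, since $(\frac34\cdot30+6)\,a<30$.
\end{proof}

\paragraph{Bounding the Clocks.}
The potential soon becomes too small to account for even one ready node.

\begin{lemma}
\label{lem:clocks}
There is a number $R=O(\Ti)$ such that all clocks are at most $R$ at the end of every phase that starts before the computation has finished.
\end{lemma}
\begin{proof}
Let $r^*=B\Ti+d(\Ti+9)$, and suppose that all stations have announced round $r^*$ by the end of some phase. Since $n<2^{\Ti}$, Lemma~\ref{lem:gamma} gives $\Gamma(r^*)<a^{-B\Ti}/10$. A single node in a stack or a deque would contribute more than this. So each station announced round $r^*$ with no node in its stack or in its guest's deque, and its inbox was empty as well. Afterwards it can obtain a node only from a neighbor that has also announced round $r^*$, so no station can be the first to do so. Hence no ready node remains, and the computation has finished.

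Now consider a phase that starts before the computation has finished. At its start, some clock is at most $3r^*$. If $r^*\le r_0$, then every station has ticked in every phase so far, and all clocks are equal. If $r^*>r_0$, then $\log N=O(r^*)$, and the clocks differ by at most the diameter, which is $O(r^*)$. The phase adds at most one to each clock.
\end{proof}

\subsection{Analysis of the Thieves}
\label{sec:thieves}

Fix any finite initial sequence of phases, each of which starts before the computation has finished. All counts below refer to this sequence. By Lemma~\ref{lem:clocks}, there are at most $NR$ ticks. Each steal removes a node from a stack, so there are at most $1+(2d+4)NR$ steals.

\paragraph{Notation.}
At a boundary between phases, let $u_v$ be the number of requests that $v$ has served, and let $q_v$ be the number of processors, including guests, whose target is $v$. Let $U=\sum_vu_v$ and $L=I-A/d$. For all vectors $f$ and $g$,
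\begin{equation}
\label{eq:dirichlet}
f^{\top}Lg=\frac1{2d}\sum_{v,w}A_{vw}(f_v-f_w)(g_v-g_w).
\end{equation}
The rotor of $w$ has used each of its edges $\lfloor u_w/d\rfloor$ or $\lceil u_w/d\rceil$ times. So the number of times that a target has moved to $v$ is within $d$ of $(Au)_v/d$. Targets have left $v$ exactly $u_v$ times, and initially $q_v\le1$. It follows that
\begin{equation}
\label{eq:lap}
-d-q_v\le(Lu)_v\le d+1-q_v.
\end{equation}

\paragraph{Contention and Coverage.}
Let $\theta_t$ be the number of thieves at the start of stage 2 of phase $t$. A request can be delayed for many phases, but the average delay is constant.

\begin{lemma}
\label{lem:contention}
At the end of the sequence, $\sum_t\theta_t\le(d+2)\,U$.
\end{lemma}
\begin{proof}
Let $X$ be the set of stations that serve a request in phase $t$, and take $u$ and $q$ at the start of this phase. Every thief has its target in $X$, so $\theta_t\le\sum_{v\in X}q_v$. The phase replaces $u$ by $u+\one_X$. By~\eqref{eq:lap}, the energy $u^{\top}Lu$ increases by
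\[
2\sum_{v\in X}(Lu)_v+\one_X^{\top}L\one_X\le\sum_{v\in X}(2d+3-2q_v)\le(2d+3)|X|-2\theta_t.
\]
The energy starts at zero and is never negative. Summing over the phases proves the claim.
\end{proof}

Let $\mu$ be the $\lceil N/2\rceil$-th smallest entry of $u$, and let $K=\lceil24(d+1)/\eps^2\rceil$.

\begin{lemma}
\label{lem:spread}
At every phase boundary, $U\le N(\mu+3d+3)$. Moreover, each of the sets $\{v:u_v\ge\mu+K\}$ and $\{v:u_v\le\mu-K\}$ has size at most $\eps^2N/8$.
\end{lemma}
\begin{proof}
Suppose that $f_v=\varphi(u_v)$, where $\varphi$ is nondecreasing and $1$-Lipschitz, and that $f$ is nonzero on at most $N/2$ stations. Fact~\ref{fact:exp}(b) and~\eqref{eq:dirichlet} give
\begin{equation}
\label{eq:test}
\tfrac13\|f\|^2\le f^{\top}Lf\le f^{\top}Lu.
\end{equation}
First take $f_v=(u_v-\mu)^+$, and let $\sigma=\sum_vf_v$. The left side of~\eqref{eq:test} is at least $\sigma^2/(3N)$, and by~\eqref{eq:lap} the right side is at most $(d+1)\sigma$. Hence $\sigma\le3(d+1)N$. This gives the bound on $U$, and shows that the first set has size at most $3(d+1)N/K\le\eps^2N/8$.

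Next take $f_v=-\min\{(\mu-u_v)^+,K\}$. By~\eqref{eq:lap}, the right side of~\eqref{eq:test} is at most $K\sum_v(d+q_v)\le K(d+1)N$. Each member of the second set contributes $K^2/3$ to the left side. So this set also has size at most $3(d+1)N/K$.
\end{proof}

\paragraph{Phases with Few Eligible Stations.}
The thieves may miss a small set of stations for a long time. We show that such a set cannot hold up the others. Call a phase \emph{narrow} if at most $\eps^2N$ stations are eligible in it.

\begin{lemma}
\label{lem:narrow}
There are $O(R)$ narrow phases.
\end{lemma}
\begin{proof}
Let $\Lambda=8d^2$. Give station $v$ the mass $\Lambda^{-c_v}$, and let $Z$ be the total mass at the start of a narrow phase. We divide the stations that do not tick in this phase into three groups.
\begin{enumerate}
\item Stations that are not eligible. Each has a neighbor of $\Lambda$ times its own mass. Their total mass is at most $dZ/\Lambda=Z/(8d)$.
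\item Eligible stations that have a neighbor in the first group with the same clock. Their total mass is at most $d$ times that of the first group, and so at most $Z/8$.
\item The remaining eligible stations. Each of them waits, so more than $\eps d$ of its neighbors have the same clock as it does. All these neighbors are eligible. Let $E_c$ be the set of eligible stations with clock $c$. By Fact~\ref{fact:exp}(b), this group has at most $e(E_c)/(\eps d)\le2\eps|E_c|$ members in $E_c$. Its total mass is therefore at most $2\eps Z$.
\end{enumerate}
Thus the stations that tick have mass at least $Z/2$, and the total mass after the phase is at most $3Z/4$. The total mass starts at $N$, never increases, and stays at least $N\Lambda^{-R}$ by Lemma~\ref{lem:clocks}. So there are at most $R\log\Lambda/\log(4/3)$ narrow phases.
\end{proof}

\paragraph{Counting the Requests.}
If many stations are eligible, the thieves soon reach most of them.

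\begin{lemma}
\label{lem:requests}
At the end of the sequence, $U=O(NR)$.
\end{lemma}
\begin{proof}
The median $\mu$ starts at $0$ and grows by $0$ or $1$ in each phase. Divide the phases into \emph{epochs}, where epoch $j$ ends when $\mu$ first equals $2Kj$. Let $J$ be the number of epochs that have ended. By Lemma~\ref{lem:spread}, $U=O(N(J+1))$, so it suffices to show that $J=O(R)$.

Apply Lemma~\ref{lem:spread} at both ends of epoch $j$. For all but $\eps^2N/4$ stations, $u_v$ is below $(2j-1)K$ at the start and above it at the end. All these stations serve a request during the epoch.

By Lemma~\ref{lem:narrow}, only $O(R)$ epochs start with a narrow phase. At the start of any other epoch, more than $\eps^2N$ stations are eligible, and at most $P\le\eps^2N/4$ stations have a guest. So there are at least $\eps^2N/2$ stations that start the epoch eligible and without a guest, and that serve a request during it.

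Each such station $v$ has a tick or a steal during the epoch. Indeed, suppose it has neither. Then $v$ remains eligible and waits in every phase, so its clock is divisible by $3$ and its unchanged stack is nonempty. It also remains without a guest. But then the request that it serves results in a steal, a contradiction.

There are $O(NR)$ ticks and steals in total, so there are $O(R)$ epochs of this second kind.
\end{proof}

\subsection{Guarantees on Time and Communication}
\label{sec:time}

\begin{corollary}
\label{cor:time}
The computation finishes within $T_1/P+O(\Ti)$ steps, during which $O(P\Ti)$ messages are sent.
\end{corollary}
\begin{proof}
Consider a sequence of phases as in Section~\ref{sec:thieves}. By Lemmas~\ref{lem:contention} and~\ref{lem:requests}, $\sum_t\theta_t=O(NR)$. In each step, a processor executes a node, performs some other action of the protocol, or is idle.

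At most $T_1$ processor steps execute nodes, whether for a guest or for a station. The protocol takes $O(N)$ steps to initialize. After that, it takes $O(1)$ steps for each tick, each request, and each departure of a guest, including the steps of those who receive the resulting messages. There are at most $\sum_t\theta_t$ requests, and at most that many departures. So the protocol accounts for $O(NR)$ steps and messages.

An idle processor has no node in a deque. It is therefore counted in $\theta_t$ for the current phase or for the next one, unless the current phase is the last of the sequence. Since phases have constant length, there are $O(P+\sum_t\theta_t)=O(NR)$ idle steps.

If the sequence lasts $T$ steps, we conclude that $PT\le T_1+O(NR)=T_1+O(P\Ti)$. This holds for every such sequence, so the computation finishes within the stated time.
\end{proof}

\subsection{Guarantees on Space}
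\label{sec:space}

The potential also limits the size of the pool. This is the reason for capping stamps at the current round.

\begin{lemma}
\label{lem:pool}
At every moment, only $O(P)$ ready nodes lie outside the deques.
\end{lemma}
\begin{proof}
The number of such nodes changes by $O(N)$ within a phase, so we may consider the end of a phase. The inboxes then hold at most $dN$ nodes, and it remains to count the nodes in stacks.

For the analysis, let the protocol continue after the computation has finished. No station waits from then on, so every round is complete. Let $k_v(r)$ be the height of the stack of $v$ when it announces round $r$. Its bottom node, if any, has stamp at most $r$. Hence $a^{k_v(r)}\le1+a^rF_v(r)$, and Lemma~\ref{lem:gamma} gives $\sum_va^{k_v(r)}\le N+90dN$. In particular,
\begin{equation}
\label{eq:heights}
\sum_vk_v(r)^2=O(N)\qquad\text{uniformly in }r.
\end{equation}

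Let $r_v$ be the last round that $v$ has announced at the moment under consideration. This is well defined, as all stations announce round $0$ in the first phase. The current height of the stack of $v$ is at most $k_v(r_v)+2d+4$. Let $\rho$ be a median of the values $r_v$, which differ by at most one between neighbors. For $j\ge1$, the set $\{v:r_v\ge\rho+j\}$ has size at most $N/2$, and it contains $\{v:r_v\ge\rho+j+1\}$ together with all its neighbors. The same holds below the median. By Fact~\ref{fact:exp}(c), the set $V_r=\{v:r_v=r\}$ has size at most $N(3/4)^{|r-\rho|}$. The Cauchy--Schwarz inequality and~\eqref{eq:heights} now give
\[
\sum_vk_v(r_v)\le\sum_r\Big(|V_r|\sum_vk_v(r)^2\Big)^{1/2}=O(N)\sum_r(3/4)^{|r-\rho|/2}=O(N).\qedhere
\]
\end{proof}

In Appendix~\ref{app:strict}, we combine this lemma with the busy-leaves argument of Blumofe and Leiserson~\cite{BL} to obtain the last part of Theorem~\ref{thm:main}.

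\begin{corollary}
\label{cor:space}
A fully strict computation uses $O(PS_1)$ space.
\end{corollary}

\section{Discussion and Future Work}

We have shown that the time, message and space guarantees of randomized work stealing can be met simultaneously by a deterministic distributed scheduler, up to constant factors in the overhead and the space.

\paragraph{Tightness.}
Every schedule has length at least $\max\{T_1/P,\Ti\}$. So the coefficient of $T_1/P$ is optimal, and so is the order of the additive term. Wu and Kung~\cite{WK} showed that balancing a divide-and-conquer computation can require order $P\Ti$ migrations. Our message bound is thus tight in the same existential sense as the communication bound of~\cite{BL}.

\paragraph{Relation to Shared-Memory Work Stealing.}
Our scheduler does more than choose victims for the algorithm of~\cite{BL}. Tasks pass through a pool, and busy processors help to maintain it. The total cost of this help is $O(P\Ti)$, but we do assume that it is given promptly. We do not rely on the ability of mailboxes to store many requests. If only one of several simultaneous requests to a station is delivered, the other thieves can repeat theirs in the next phase, and Lemma~\ref{lem:contention} bounds the number of repetitions.

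\paragraph{Future Work.}
We do not know whether the same deterministic bounds are possible when only idle processors run the scheduler, or when processors can be suspended as in~\cite{ABP}. It would also be useful to find a version with small constants, since the degree of our expander makes the present one impractical.

\appendix

\section*{Appendix}

Section~\ref{app:expander} derives the properties of the expander, and Section~\ref{app:strict} proves the space bound.

\section{Proof of Fact~\ref{fact:exp}}
\label{app:expander}

Write a vector $f$ as $\bar f\one+g$, where $\bar f$ is its mean and $g$ is orthogonal to $\one$. Then $(A/d)f-\bar f\one=(A/d)g$ has norm at most $\eps^2\|g\|\le\eps^2\|f\|$. Taking $f=\one_S$ gives (a).

We also have $f^{\top}(A/d)f\le N\bar f^2+\eps^2\|f\|^2$. If $f$ vanishes outside $S$, then $N\bar f^2\le(|S|/N)\|f\|^2$ by the Cauchy--Schwarz inequality. This gives (b).

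If $|S|\le N/2$, then by (b) at least $d|S|-e(S)\ge d|S|/3$ edges leave $S$. They reach at least $|S|/3$ stations outside $S$. It follows that every ball of radius $\lceil\log_{4/3}N\rceil$ contains more than $N/2$ stations. Any two such balls meet, which proves (c).

\section{Proof of Corollary~\ref{cor:space}}
\label{app:strict}

\paragraph{Fully Strict Computations.}
We recall the setting of~\cite{BL}. The nodes are partitioned into directed paths, called \emph{threads}, which form a rooted tree. The first node of a non-root thread has a single incoming edge, from the node of the parent thread that \emph{spawns} it. Every other edge between threads goes from a thread to its parent. A thread is \emph{alive} from when it is spawned until its last node is executed, and the dependencies ensure that it finishes before its parent does. The root thread is alive from the start.

A living thread occupies an activation record of at least one word. The serial space $S_1$ is the largest total size of the records on a path from the root of the thread tree to a leaf. We use the usual convention that, when a guest enables two nodes, it pushes the one in the ancestor thread first.

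\begin{proof}[Proof of Corollary~\ref{cor:space}]
Call a living thread a \emph{leaf} if it has no living child. Every living thread is a leaf or an ancestor of a leaf, so the records occupy at most $S_1$ words per leaf. The scheduler itself needs $O(P)$ words, plus $O(1)$ words per ready node. Since a thread has at most one ready node, it suffices to show that there are $O(P)$ leaves.

Every leaf has a ready node. To see this, let $x$ be its first unexecuted node. By acyclicity, any child thread with an edge into $x$ is spawned by a node that precedes $x$. That child has been spawned and is not alive, so it has finished. Hence all predecessors of $x$ have been executed.

Next, we claim that in every deque, the thread of each node is a proper ancestor of the thread of the node below it. This holds for a single node, and is preserved by removals from the top. Suppose that the bottom node is executed, and let $\tau$ be its thread. The enabled nodes belong to distinct threads among the parent of $\tau$, the thread $\tau$ itself, and one new child of $\tau$. They are pushed in this order. The nodes remaining in the deque belong to proper ancestors of $\tau$. If a node of the parent is enabled, then none of them belongs to the parent, because a thread has at most one ready node. The claim is therefore preserved.

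All ancestors of a living thread are alive, so only the bottom node of a deque can belong to a leaf. Thus at most $P$ leaves have their ready node in a deque. By Lemma~\ref{lem:pool}, there are $O(P)$ other leaves.
\end{proof}

\end{document}
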